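\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}

\begin{document}
\title{\bf Periodic solutions to linearly coupled Klein--Gordon systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Zhang, Chang and Zhao used local linking to find a nontrivial time-periodic solution of
the Dirichlet problem on $[0,\pi]$ for
$$u_{tt}-u_{xx}+bu+\eps v+f(t,x,u)=0,\qquad v_{tt}-v_{xx}+bv+\eps u+g(t,x,v)=0,$$
where $f,g$ are monotone and superlinear, $b>0$ is nonresonant and $\eps$ is small. We give a
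short proof which needs no minimax theorem, no Galerkin approximation and no duality. One convex
minimization turns the system into a fixed point problem for the gradient of a convex function.
Iterating this gradient from a boundary point of the basin of attraction of zero then yields the
solution. The proof covers every $b>0$ and every $|\eps|<b$. We also recover the limit
$\eps\to0$, and obtain the continuity of the solutions without extra assumptions on $f$ and $g$.
\end{abstract}

\section{Introduction}

Let $b>0$. We look for solutions of the Klein--Gordon system
\begin{subequations}\label{sys}
\begin{equation}
\left\{\begin{array}{l}
u_{tt}-u_{xx}+bu+\eps v+f(t,x,u)=0,\\[0.8ex]
v_{tt}-v_{xx}+bv+\eps u+g(t,x,v)=0,
\end{array}\right.\qquad t\in\R,\ x\in[0,\pi],
\end{equation}
subject to
\begin{gather}
u(t,0)=u(t,\pi)=v(t,0)=v(t,\pi)=0,\label{bc}\\
u(t+2\pi,x)=u(t,x),\qquad v(t+2\pi,x)=v(t,x).\label{per}
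\end{gather}
\end{subequations}
The functions $f$ and $g$ are continuous and $2\pi$-periodic in $t$. At $\eps=0$ the system
splits into the scalar equations
\begin{equation}\label{scalar}
u_{tt}-u_{xx}+bu+f(t,x,u)=0,\qquad v_{tt}-v_{xx}+bv+g(t,x,v)=0.
\end{equation}

Under \eqref{bc} and \eqref{per}, the operator $L=\partial_t^2-\partial_x^2$ has the spectrum
$\sigma(L)=\{j^2-k^2: j\ge1,\ k\in\Z\}$. This set is unbounded in both directions, and $\ker L$
has infinite dimension. For one equation with a monotone superlinear term, Rabinowitz \cite{Ra}
overcame these two obstacles by a minimax argument in finite dimensional subspaces. Br\'ezis,
Coron and Nirenberg \cite{BCN} found a simpler proof, in which the mountain pass theorem is
applied to a dual functional. Another classical approach to indefinite problems is to eliminate
some variables by convexity and to apply critical point theory to the remaining ones; see Amann
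\cite{Am}, Buffoni, Jeanjean and Stuart \cite{BJS} and, for the kernel of $L$, Tanaka \cite{Ta}.
Recently Mandel and Weth \cite{MW} used a saddle point reduction to find ground states of scalar
wave equations when $f(\xi)/|\xi|$ is increasing, a condition which is not assumed here.

The superlinear system \eqref{sys} was solved by Chen, Zhang, Chang and Zhao \cite{CZCZ}. They
apply the local linking theorem of Li and Willem \cite{LW}. For this they verify a Palais--Smale
condition along Galerkin subspaces, treating the positive, negative and null components
separately. We know of no other proof of their existence theorem. The purpose of this paper is to
prove it without critical point theory. The two companion questions of \cite{CZCZ}, on the limit
$\eps\to0$ and on regularity, also receive short answers.

Put $\Omega=[0,2\pi]\times[0,\pi]$ and $E=L^{p+1}(\Omega)\times L^{q+1}(\Omega)$, with $p,q$ as
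in (h1) below. A pair $(u,v)\in E$ is a \emph{weak solution} of \eqref{sys} if
\begin{equation}\label{weak}
\iint_\Omega\big[uL\varphi+\big(bu+\eps v+f(t,x,u)\big)\varphi\big]
=\iint_\Omega\big[vL\varphi+\big(bv+\eps u+g(t,x,v)\big)\varphi\big]=0
\end{equation}
for all finite linear combinations $\varphi$ of the functions $\sin jx\cos kt$ and
$\sin jx\sin kt$. We write $F(t,x,\xi)=\int_0^\xi f(t,x,s)\dif s$ and
$G(t,x,\xi)=\int_0^\xi g(t,x,s)\dif s$.

\medskip
{\bf (a) Existence and asymptotic behavior}

\begin{thm}\label{thm:ex}
Let $b>0$, and assume the following for some $p,q>1$ and $c_0,\xi_0>0$.
\begin{itemize}
\item[\rm(h1)] $|f(t,x,\xi)|\le c_0(1+|\xi|^p)$ and $|g(t,x,\xi)|\le c_0(1+|\xi|^q)$.
\item[\rm(h2)] $f(t,x,\xi)$ and $g(t,x,\xi)$ are $o(|\xi|)$ as $\xi\to0$, uniformly in $(t,x)$.
\item[\rm(h3)] $(p+1)F\le\xi f$ and $(q+1)G\le\xi g$ everywhere, and $F,G>0$ for
$|\xi|\ge\xi_0$.
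\item[\rm(h4)] $f$ and $g$ are nondecreasing in $\xi$.
\end{itemize}
Then for every $|\eps|<b$ the system \eqref{sys} has a nontrivial weak solution
$(u_\eps,v_\eps)$. These solutions can be chosen so that they form a bounded subset of $E$.
\end{thm}

\begin{rmk}\label{rmk}\rm
This contains \cite[Theorem 1.1]{CZCZ}, where in addition $-b\notin\sigma(L)$ and $\eps$ is
small. Two points in the comparison need a comment.

(i) The positivity of $F$ and $G$ for large $|\xi|$ is part of the usual Ambrosetti--Rabinowitz
condition. It is not printed in (h3) of \cite{CZCZ}, but that paper states and uses it in the
equivalent form \eqref{low} below (formula (1.3) there). It cannot simply be dropped:
$f=g=0$ satisfy all the other hypotheses, and then only the zero solution exists when
$-b\pm\eps\notin\sigma(L)$.

(ii) In \cite{CZCZ} the test functions range over a Hilbert space $H\subset L^2(\Omega)$. By
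Theorem \ref{thm:reg}, our solutions satisfy the equations in $L^2(\Omega)$. Hence they lie in
$H\times H$ and may be tested with all of $H$.
\end{rmk}

\begin{thm}\label{thm:lim}
Let $(u_\eps,v_\eps)$ be the solutions given by Theorem {\rm\ref{thm:ex}}, and let $\eps_n\to0$.
A subsequence of $(u_{\eps_n},v_{\eps_n})$ converges in $L^2(\Omega)\times L^2(\Omega)$ to a pair
of weak solutions of the equations \eqref{scalar}.
\end{thm}

{\bf (b) Regularity}

\begin{thm}\label{thm:reg}
Assume {\rm(h1)}, {\rm(h4)} and $|\eps|<b$. Then every weak solution of \eqref{sys} is continuous
on $\Omega$ and satisfies the equations in $L^2(\Omega)$.
\end{thm}

Theorem \ref{thm:lim} corresponds to \cite[Theorem 1.3]{CZCZ}, and Theorem \ref{thm:reg} to
\cite[Theorems 1.4 and 1.5]{CZCZ}. There, continuity is obtained when $f$ and $g$ are $C^1$ and
strictly increasing in $\xi$.

\medskip
The proof of Theorem \ref{thm:ex} has two steps.

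{\sc Step 1.} We minimize over all the nonnegative modes of the linear part at once, those of
$\ker L$ included. The minimum is a convex function $\psi$ of the remaining modes. This is a
reduction in the spirit of \cite{Am,BJS,Ta}, but we never need the minimizer to be unique or to
depend continuously on anything. Convexity alone makes $\psi$ of class $C^1$, by the envelope
argument known from Benveniste and Scheinkman \cite{BS}. For this reason the kernel needs no
compactness argument, and resonance does no harm.

{\sc Step 2.} Solutions correspond to fixed points of the compact map $T=\nabla\psi$, and each
application of $T$ lowers the energy $\frac12\|z\|^2-\psi(z)$. This is the basic property of the
algorithm for differences of convex functions \cite{PL}. An orbit which starts on the boundary of
the basin of attraction of $0$ accumulates at a nonzero fixed point. Boundaries of basins were
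used in this way for descending flows by Liu and Sun \cite{LS} and by Barutello and Terracini
\cite{BT}. Here $T$ is continuous and already lowers the energy, so no flow or deformation has to
be constructed.

The two ideas are thus not new separately; our contribution is to combine them for this problem.
Apart from basic functional analysis, the only result quoted without proof is the
Hausdorff--Young inequality.

Section 2 carries out Step 1 and Section 3 carries out Step 2. Theorems \ref{thm:lim} and
\ref{thm:reg} are proved in Sections 4 and 5.

\section{The variational framework}

\subsection{Functional setting}

We fix $|\eps|<b$ and write
$$w=(u,v),\qquad B=\begin{pmatrix}b&\eps\\ \eps&b\end{pmatrix},\qquad
N(w)=N(t,x,w)=\big(f(t,x,u),\,g(t,x,v)\big),$$
$$\lag w,h\rag=\iint_\Omega w\cdot h,\qquad \mu=\min\{p,q\}+1>2,\qquad r=\max\{p,q\}+1.$$
The dual $E^*$ is identified with $L^{(p+1)/p}\times L^{(q+1)/q}$ through $\lag\cdot,\cdot\rag$.
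The letters $c,C$ denote positive constants. For $\alpha=(j,k,\pm)$ with $j\ge1$ and $k\in\Z$, let
$$e_\alpha=\frac{\sin jx\,(\cos kt+\sin kt)}{\pi\sqrt2}\,(1,\pm1),\qquad
\lambda_\alpha=j^2-k^2+b\pm\eps,\qquad w_\alpha=\lag w,e_\alpha\rag.$$
The $e_\alpha$ form a uniformly bounded orthonormal basis of $L^2(\Omega;\R^2)$, and
$(L+B)e_\alpha=\lambda_\alpha e_\alpha$. So $w\in E$ is a weak solution exactly when
\begin{equation}\label{eq}
\lambda_\alpha w_\alpha+N(w)_\alpha=0\qquad\text{for all }\alpha.
\end{equation}
We separate the negative modes from the others. Let
$$X=\Big\{z=\sum_{\lambda_\alpha<0}z_\alpha e_\alpha:\
\|z\|^2:=\sum_{\lambda_\alpha<0}|\lambda_\alpha|z_\alpha^2<\infty\Big\},\qquad
Y=\{y\in E:\ y_\alpha=0\text{ if }\lambda_\alpha<0\}.$$
Then $X$ is a Hilbert space, with inner product $(\cdot,\cdot)$, and $Y$ is a closed subspace of
$E$. The form $Q(y)=\sum\lambda_\alpha y_\alpha^2\in[0,\infty]$ is convex and weakly lower
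semicontinuous on $Y$, being the supremum of its finite partial sums.

\subsection{Basic estimates}

By (h2) and (h4), $F$ is nonnegative and convex in $\xi$. By (h1) and (h2), for each $\nu>0$ we
have $F\le\nu\xi^2+C_\nu|\xi|^{p+1}$. By (h3), $F/|\xi|^{p+1}$ is nondecreasing in $|\xi|$ on each
half-line, and it has a positive minimum over $\Omega\times\{\pm\xi_0\}$. The same holds for $G$
with $q$ in place of $p$, so
\begin{equation}\label{low}
F\ge c|\xi|^{p+1}-C,\qquad G\ge c|\xi|^{q+1}-C.
\end{equation}
Thus $\Psi(w)=\iint_\Omega[F(t,x,u)+G(t,x,v)]$ is nonnegative and convex on $E$. By (h1) it is of
class $C^1$, with $\Psi'=N$. The bounds above, together with (h1) and (h3), give
\begin{align}
\Psi(w)&=o(\|w\|_E^2)\quad\text{as }w\to0, & \Psi(w)&\ge c\|w\|_E^\mu-C,\label{P1}\\
\lag N(w),w\rag&\ge\mu\Psi(w), & \|N(w)\|_{E^*}&\le C\big(1+\Psi(w)\big).\label{P2}
\end{align}
None of these estimates involves $\eps$.

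The Hausdorff--Young inequality \cite[Chapter XII]{Zy} states that, for $r\ge2$ and $r'=r/(r-1)$,
\begin{equation}\label{HY}
\Big\|\sum a_\alpha e_\alpha\Big\|_{L^r}\le C\|(a_\alpha)\|_{\ell^{r'}},\qquad
\|(h_\alpha)\|_{\ell^r}\le C\|h\|_{L^{r'}}.
\end{equation}
Moreover, since $(j,k)\mapsto(j-k,j+k)$ is injective,
\begin{equation}\label{sum}
\sum_{j\ne|k|}|j^2-k^2|^{-s}\le\Big(\sum_{n\in\Z\setminus\{0\}}|n|^{-s}\Big)^2<\infty
\qquad\text{for }s>1.
\end{equation}
The next embedding is well known.

\begin{lem}\label{lem:emb}
$X$ is compactly embedded in $E$.
\end{lem}

\begin{proof}
Let $s=r/(r-2)>1$. As $b\pm\eps>0$, the inequality $\lambda_\alpha<0$ forces $j\ne|k|$. Hence
$\sum_{\lambda_\alpha<0}|\lambda_\alpha|^{-s}<\infty$ by \eqref{sum}. For any set $A$ of indices
with $\lambda_\alpha<0$, \eqref{HY} and H\"older's inequality give
$$\Big\|\sum_{\alpha\in A}z_\alpha e_\alpha\Big\|_{E}\le
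C\Big(\sum_{\alpha\in A}|\lambda_\alpha|^{-s}\Big)^{1/(2s)}\|z\|.$$
So the embedding is a norm limit of operators of finite rank.
\end{proof}

\subsection{The reduced functional}

For $z\in E$ define
\begin{equation}\label{psi}
\psi(z)=\min_{y\in Y}\Big\{\frac12Q(y)+\Psi(z+y)\Big\}.
\end{equation}
The minimum is attained, because $Y$ is reflexive and the expression in braces is weakly lower
semicontinuous, coercive by \eqref{P1}, and finite at $y=0$. This expression is jointly convex in
$(z,y)$, so $\psi$ is convex. Also $0\le\psi\le\Psi$. We choose any minimizer $y(z)$ and put
$w(z)=z+y(z)$.

\begin{lem}\label{lem:psi}
The function $\psi$ is of class $C^1$ on $E$, and $\|\psi'(z)\|_{E^*}=o(\|z\|_E)$ as $z\to0$.
With $y=y(z)$ and $w=w(z)$, we have $\psi'(z)=N(w)$ and
\begin{gather}
\lambda_\alpha y_\alpha+N(w)_\alpha=0\qquad\text{if }\lambda_\alpha\ge0,\label{EL}\\
\lag\psi'(z),z\rag-2\psi(z)\ge(\mu-2)\Psi(w).\label{AR}
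\end{gather}
\end{lem}

\begin{proof}
Put $D(h)=\psi(z+h)-\psi(z)-\lag N(w),h\rag$. Using $y$ as a competitor for $\psi(z+h)$, we get
$$D(h)\le\Psi(w+h)-\Psi(w)-\lag N(w),h\rag=o(\|h\|_E).$$
Since $D$ is convex and $D(0)=0$, also $D(h)\ge-D(-h)\ge-o(\|h\|_E)$. Thus $\psi$ is Fr\'echet
differentiable at every $z$, with $\psi'(z)=N(w)$, and $D\ge0$ by convexity.

Convexity also gives $\lag D'(h),\eta\rag\le D(h+\eta)-D(h)\le D(h+\eta)$. Taking the supremum over
$\|\eta\|_E=\|h\|_E$, we find
$$\|h\|_E\,\|\psi'(z+h)-\psi'(z)\|_{E^*}\le\sup\big\{D(\zeta):\ \|\zeta\|_E\le2\|h\|_E\big\}.$$
The right side is $o(\|h\|_E)$, so $\psi'$ is continuous. At $z=0$, the bounds $0\le\psi\le\Psi$
and \eqref{P1} show that $\psi'(0)=0$, that $D=\psi$, and that the right side is $o(\|h\|_E^2)$.
Hence $\|\psi'(h)\|_{E^*}=o(\|h\|_E)$.

Finally, vary the minimizer in \eqref{psi}. The variation $y+\tau e_\alpha$ gives \eqref{EL}, and
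the variation $(1+\tau)y$ gives $Q(y)+\lag N(w),y\rag=0$. Therefore
$\lag\psi'(z),z\rag=\lag N(w),w\rag+Q(y)$. Subtracting $2\psi(z)=Q(y)+2\Psi(w)$ and using
\eqref{P2}, we obtain \eqref{AR}.
\end{proof}

\section{Existence of weak solutions}

Define $T:X\to X$ and $J:X\to\R$ by
$$(Tz,h)=\lag\psi'(z),h\rag\quad\text{for all }h\in X,\qquad\quad J(z)=\frac12\|z\|^2-\psi(z).$$
By Lemmas \ref{lem:emb} and \ref{lem:psi}, $T$ and $J$ are continuous, and $T$ maps bounded sets
to relatively compact sets. The same lemmas and \eqref{P2} give
\begin{equation}\label{T}
\|Tz\|=o(\|z\|)\ \text{ as }z\to0,\qquad\quad \|Tz\|\le C\big(1+\Psi(w(z))\big).
\end{equation}
Suppose that $Tz=z\ne0$, and let $w=w(z)$. The choice $h=e_\alpha$ gives
$\lambda_\alpha z_\alpha+N(w)_\alpha=0$ for $\lambda_\alpha<0$. Now $w_\alpha=z_\alpha$ for
$\lambda_\alpha<0$ and $w_\alpha=y(z)_\alpha$ otherwise. So $w\ne0$, and together with \eqref{EL}
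we have \eqref{eq}. \emph{It therefore suffices to find a nonzero fixed point of $T$.}

\begin{lem}\label{lem:J}
{\rm(i)} $J(Tz)\le J(z)-\frac12\|Tz-z\|^2$ for all $z\in X$.

{\rm(ii)} There are $e\in X$ and $M>0$, independent of $\eps$, such that $J(se)\le M$ for all
$s\ge0$ and $J(se)\to-\infty$ as $s\to\infty$.
\end{lem}

\begin{proof}
(i) By convexity, $\psi(Tz)\ge\psi(z)+(Tz,Tz-z)$. Hence
$$J(Tz)-J(z)\le\frac12\|Tz\|^2-\frac12\|z\|^2-(Tz,Tz-z)=-\frac12\|Tz-z\|^2.$$

(ii) Fix $k$ with $k^2>1+2b$, and let $e=e_{(1,k,+)}$. Its eigenvalue lies in $(-k^2,0)$. For
$y\in Y$ we have $s=\lag se+y,e\rag\le C\|se+y\|_E$. So $\psi(se)\ge cs^\mu-C$ by \eqref{P1}, and
$J(se)\le\frac12k^2s^2-cs^\mu+C$, where $\mu>2$ and $c,C$ do not depend on $\eps$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:ex}]
\emph{Step 1. Choice of an orbit.} Let $\mathcal U=\{z\in X:\ T^nz\to0\}$. By \eqref{T} there is
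$\rho>0$ such that $\|Tz\|\le\frac12\|z\|$ for $\|z\|<\rho$. Thus
$\mathcal U=\bigcup_{n\ge0}\{z:\|T^nz\|<\rho\}$, and $\mathcal U$ is open. By Lemma
\ref{lem:J}(i), $J(z)\ge\lim J(T^nz)=0$ for $z\in\mathcal U$. So $J\ge0$ on
$\overline{\mathcal U}$.

The ray $\{se:s\ge0\}$ starts in $\mathcal U$ and, by Lemma \ref{lem:J}(ii), leaves it. Being
connected, it contains a point $z_0\in\overline{\mathcal U}\setminus\mathcal U$. Put
$z_n=T^nz_0$. Then $z_n\in\overline{\mathcal U}$, because $T$ is continuous and maps $\mathcal U$
into itself. Also $z_n\notin\mathcal U$, because $z_0\notin\mathcal U$. Consequently
$$\|z_n\|\ge\rho,\qquad 0\le J(z_n)\le J(z_0)\le M.$$
Summing the inequalities of Lemma \ref{lem:J}(i), we see that $\delta_n:=\|Tz_n-z_n\|\to0$.

\emph{Step 2. The orbit is bounded.} For every $z\in X$, \eqref{AR} reads
\begin{equation}\label{bd}
(\mu-2)\Psi(w(z))\le 2J(z)+(Tz-z,z).
\end{equation}
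Hence $(\mu-2)\Psi(w(z_n))\le2M+\delta_n\|z_n\|$, and \eqref{T} yields
$$\|z_n\|\le\delta_n+\|Tz_n\|\le C+C\delta_n\|z_n\|.$$
As $\delta_n\to0$, the sequence $(z_n)$ is bounded.

\emph{Step 3. Conclusion.} By compactness, $Tz_n\to z$ along a subsequence. Since $\delta_n\to0$,
also $z_n\to z$ along it. Therefore $Tz=z$, $\|z\|\ge\rho$ and $J(z)\le M$. So $w(z)$ is a
nontrivial weak solution. By \eqref{bd} it satisfies $\Psi(w(z))\le2M/(\mu-2)$, and by \eqref{P1}
this bounds $\|w(z)\|_E$ independently of $\eps$.
\end{proof}

\section{Asymptotic behavior of the solutions as $\eps\to0$}

We write $w=w^0+w^1$, where $w^0$ is the $L^2$-projection of $w$ on the modes with $j=|k|$. Their
description below is classical \cite{Lo,BN}. Let $\T=\R/2\pi\Z$ and
$E_\T=L^{p+1}(\T)\times L^{q+1}(\T)$. For $h$ on $\Omega$, extended periodically in $t$, and for
$S$ on $\T$, set
$$(Kh)(s)=\frac1{2\pi}\int_0^\pi\big[h(s-x,x)-h(s+x,x)\big]\dif x,\qquad
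S^\sharp(t,x)=S(t+x)-S(t-x).$$
Both operations are bounded between the corresponding $L^m$ spaces, for each $m\ge1$. By Fubini's
theorem,
\begin{equation}\label{adj}
\lag h,S^\sharp\rag=2\pi\int_\T Kh\cdot S\qquad\text{for }h\in E^*,\ S\in E_\T.
\end{equation}

\begin{lem}\label{lem:dec}
Let $w$ be a weak solution of \eqref{sys} with $|\eps|<b$.

{\rm(i)} $w^1$ is continuous. If $w$ ranges over a set of such solutions which is bounded in $E$,
with $\eps$ allowed to vary, then $w^1$ stays in a compact subset of $C(\Omega;\R^2)$.

{\rm(ii)} $w^0=R^\sharp$ with $R=Kw\in E_\T$, and $K\big(Bw+N(w)\big)=0$.
\end{lem}

\begin{proof}
Put $h=Bw+N(w)$. By (h1), $h$ is bounded in $E^*$, and hence in $L^{r'}$, in terms of $\|w\|_E$.
Equation \eqref{eq} becomes $(j^2-k^2)w_\alpha=-h_\alpha$.

(i) For any set $A$ of indices with $j\ne|k|$, H\"older's inequality and \eqref{HY} give
$$\sum_{\alpha\in A}|w_\alpha|\le C\|h\|_{L^{r'}}
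\Big(\sum_{\alpha\in A}|j^2-k^2|^{-r'}\Big)^{1/r'}.$$
By \eqref{sum}, the Fourier series of $w^1$ converges uniformly, and its tails are uniformly
small when $\|w\|_E$ is bounded. Both claims follow.

(ii) For $\phi=\sin(jx)\mathrm e^{\mathrm ikt}$, direct integration shows that
$(K\phi)^\sharp=\phi$ if $j=|k|$, and $K\phi=0$ otherwise. So $w^0=(Kw)^\sharp$. If $S$ is a
trigonometric polynomial, then $S^\sharp$ is a finite combination of the $e_\alpha$ with $j=|k|$,
and $h_\alpha=0$ for these. Thus $\lag h,S^\sharp\rag=0$, and \eqref{adj} gives $Kh=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:lim}]
The sequence $w_n=(u_{\eps_n},v_{\eps_n})$ is bounded in $E$, so $N(w_n)$ is bounded in $E^*$. By
Lemma \ref{lem:dec}(i) we may assume that $w_n^1$ converges uniformly. By Lemma
\ref{lem:dec}(ii) and \eqref{adj}, we may test the equations of $w_n$ and $w_m$ with
$d=w_n^0-w_m^0$. Subtracting and then using (h4), we get, as $n,m\to\infty$,
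$$b\|d\|_{L^2}^2=-\lag N(w_n)-N(w_m),d\rag+o(1)
\le\lag N(w_n)-N(w_m),w_n^1-w_m^1\rag+o(1)=o(1).$$
So $w_n$ converges in $L^2$ to some $w\in E$, and almost everywhere along a subsequence. Then
$N(w_n)\to N(w)$ almost everywhere, hence weakly in $E^*$. Passing to the limit in \eqref{eq}
shows that $w$ is a weak solution for $\eps=0$.
\end{proof}

\section{Higher regularity of the solutions}

As in \cite{Ra,BN,CZCZ}, we combine the equation for the kernel component with monotonicity. Here
we read that equation as a strongly monotone equation in $\R^2$ which depends on a parameter.

\begin{proof}[\bf Proof of Theorem \ref{thm:reg}]
By Lemma \ref{lem:dec}, $w=w^1+R^\sharp$ with $w^1$ continuous. For $s\in\T$ and $a\in\R^2$ define
\begin{align*}
\Gamma(s,a)=Ba&+\frac1{2\pi}\int_0^\pi N\big(s-x,\,x,\,w^1(s-x,x)+a-R(s-2x)\big)\dif x\\
&-\frac1{2\pi}\int_0^\pi N\big(s+x,\,x,\,w^1(s+x,x)+R(s+2x)-a\big)\dif x.
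\end{align*}
Translations are continuous in $E_\T$, so (h1) and dominated convergence show that $\Gamma$ is
continuous on $\T\times\R^2$. By (h4),
$$\big(\Gamma(s,a')-\Gamma(s,a)\big)\cdot(a'-a)\ge(b-|\eps|)\,|a'-a|^2.$$
The identity $K(Bw+N(w))=0$ says that $\Gamma(s,R(s))=0$ for all $s$ in a set $\Sigma\subset\T$ of
full measure. Therefore
$$(b-|\eps|)\,|R(s)-a|\le|\Gamma(s,a)|\qquad\text{for }s\in\Sigma,\ a\in\R^2.$$
The choice $a=0$ shows that $R$ is bounded on $\Sigma$. The choice $a=R(s')$ with $s'\in\Sigma$
gives
$$(b-|\eps|)\,|R(s)-R(s')|\le\big|\Gamma(s,R(s'))-\Gamma(s',R(s'))\big|.$$
Since $\Gamma$ is uniformly continuous on compact sets, $R$ is uniformly continuous on $\Sigma$.
So $R$ agrees almost everywhere with a continuous function, and the same is true of $w$.

In particular $h=Bw+N(w)\in L^2$. The relations $(j^2-k^2)w_\alpha=-h_\alpha$ then show that $u$
and $v$ lie in the domain of the self-adjoint operator $L$, and that $Lw+h=0$ in $L^2$. Thus
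\eqref{weak} holds for every $\varphi\in L^2(\Omega)$, with
$\iint_\Omega uL\varphi=\iint_\Omega\varphi Lu$ understood through Fourier series, and likewise
for $v$. This is the property used in Remark \ref{rmk}(ii).
\end{proof}

\end{document}
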